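\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vq}{\mathbf q}
\newcommand{\vb}{\mathbf b}
\newcommand{\vn}{\mathbf n}
\newcommand{\vF}{\mathbf F}
\newcommand{\vU}{\mathbf U}
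\newcommand{\vp}{\boldsymbol\varphi}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Homogenization of stationary Navier--Stokes--Fourier system in planar domains with large and critical holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the homogenization limit of the stationary compressible Navier--Stokes--Fourier system in a planar domain with holes of diameter $a$ at mutual distance $\e$, for every size $a\ll\e$. The Mach number is fixed, the data are large and $\gamma>1$ is arbitrary. Large holes, with constant ambient temperature, lead to Darcy's law with an explicit permeability. For $a=\e^\alpha$ it is the incompressible one if and only if $\alpha\le2$; for $\alpha>2$ it depends on $\alpha$ and on the bulk viscosity. Holes of critical size lead to an explicit Brinkman law, which viscous heating makes nonlinear. Smaller holes have no effect.
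\end{abstract}

\section{Introduction}

A viscous fluid moving past many small obstacles feels them as a friction force, and the task of homogenization is to find this force. For incompressible fluids this was done by Allaire \cite{Al}, after work of Tartar \cite{Ta} and of Cioranescu and Murat \cite{CM}. In the plane, with holes of diameter $a$ at distance $\e\gg a$, the answer depends on
$$\sigma=\e\sqrt{\log(\e/a)}.$$
If $\sigma\to0$ (large holes), $\vu_\e/\sigma^2$ converges to a solution of Darcy's law with permeability $1/(4\pi\mu)$. If $\sigma\to\sigma_*\in(0,\infty)$ (critical holes), the Brinkman term $4\pi\mu\sigma_*^{-2}\vu$ appears. If $\sigma\to\infty$ (tiny holes), the equations do not change.

For compressible fluids the literature covers the two ends of this range. When $a\sim\e$, Darcy's law was derived by Masmoudi \cite{Ma} and, for the Navier--Stokes--Fourier system, in \cite{FNT}; see \cite{HNO,GBNN} for recent work. Tiny holes are treated in \cite{FL,DFL,LS,OP} in three dimensions and in \cite{NPa,NO,CO} in the plane. Lu and Pokorn\'y \cite{LP} were the first to do so for the Navier--Stokes--Fourier system. Between the two ends, the laws of Darcy and Brinkman have been obtained when the Mach number tends to zero together with $\e$ \cite{HKS,BO,BLMO}, so that the fluid becomes incompressible. For incompressible heat conducting fluids without viscous heating, critical holes give a linear Brinkman term \cite{FLS,PW}. The problem of large and critical holes for a fluid that stays compressible is singled out as open in \cite{LP}.

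In this paper we solve the planar version of that problem for the stationary system studied in \cite{LP}. All three regimes occur, but the friction laws are not those of Allaire. Let $\mu$ and $\nu$ be the shear and bulk viscosities. For $a=\e^\alpha$, $\alpha>1$, the permeability is
\begin{equation}\label{intro}
\frac1{4\pi}\Big(\frac1\mu+\frac{(\alpha-2)^+}{\alpha-1}\,\frac1{\mu+\nu}\Big).
\end{equation}
At the critical size the friction is a nonlinear function of the velocity, which involves the heat conductivity as well.

The reason is the following. In the plane all dyadic annuli between the radii $a$ and $\e$ contribute comparably to the resistance of a hole. At distance $r$ from the hole the viscous stress has size $\e^2/r$. For $r\gg\sigma^2$ the ambient pressure dominates, and the fluid behaves as if it were incompressible. For $r\ll\e^2$ the viscous stress dominates. There the pressure cannot build up, because the flow carries the mass away, and the velocity solves the Lam\'e system. The fraction in \eqref{intro} is the proportion of annuli of the second kind.

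The main difficulty is to prove this for weak solutions, whose pressure is only known to lie in $L^q$, $q<2$. We do not construct correctors. We rescale the solution at a typical radius, classify the limits, and obtain ordinary differential equations for the mean velocity and temperature in the variable $\log r$. The energy balance and the entropy inequality exclude a core of compressed fluid at rest around the hole. The method needs this long range of scales, and we make no claim about holes of fixed shape in three dimensions.

Below, $C$ and $c$ are positive constants that depend neither on $\e$ nor on the hole. We write $\langle g\rangle_G$ for the mean of $g$ over $G$, and $[g]_{k,G}=\langle|g|^k\rangle_G^{1/k}$. Also $y^\perp=(-y_2,y_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

\section{Problem formulation, main results}

\subsection{Perforated domain}

Let $\Om\subset\R^2$ be a bounded $C^2$-domain and fix $\delta\in(0,\frac12)$. Let $Q_n$, $1\le n\le N(\e)$, be the open squares of the grid $\e\mathbb Z^2$ whose closures lie in $\Om$. We put one hole into each of them:
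$$\Om_\e=\Om\setminus\bigcup_n\overline{T_n},\qquad T_n=x_n+aT_n^0,\qquad B_{\delta\e}(x_n)\subset Q_n,\qquad B_\delta\subset T_n^0\subset B_{1/2}.$$
The $T_n^0$ are simply connected, uniformly $C^2$ domains. The shapes and positions may vary with $n$ and $\e$. We assume that $a=a_\e$ satisfies $a/\e\to0$, and set
$$\Lambda=\log(\e/a),\qquad \sigma=\e\sqrt\Lambda .$$
Passing to a subsequence, we may suppose that
\begin{equation}\label{regime}
\sigma\to\sigma_*\in[0,\infty],\qquad \Lambda^{-1}\log^+(\e^2/a)\to\beta\in[0,1].
\end{equation}
If $a=\e^\alpha$, then $\sigma_*=0$ and $\beta=(\alpha-2)^+/(\alpha-1)$. If $\sigma_*>0$, then $a\le\exp(-c/\e^2)$ and $\beta=1$.

\subsection{The model}

The density $\vr$, velocity $\vu$ and temperature $\vt$ satisfy in $\Om_\e$
\begin{gather}
\Div(\vr\vu)=0,\qquad \Div(\vr\vu\otimes\vu)+\nabla p-\Div\SSS=\vr\vf,\label{sys1}\\
\Div(\vr E\vu+p\vu-\SSS\vu+\vq)=\vr\vf\cdot\vu,\label{sys2}
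\end{gather}
together with
\begin{equation}\label{bc}
\vu=\mathbf 0,\quad \vq\cdot\vn=L(\vt-\vt_0)\quad\text{on }\partial\Om_\e,\qquad \int_{\Om_\e}\vr=M.
\end{equation}
The data are $\vf\in L^\infty(\Om;\R^2)$, a positive function $\vt_0\in C(\overline\Om)$, and constants $L,M>0$. The pressure, total energy and entropy are
$$p=\vr^\gamma+\vr\vt,\qquad E=c_v\vt+\frac{\vr^{\gamma-1}}{\gamma-1}+\frac{|\vu|^2}2,\qquad s=c_v\log\vt-\log\vr,$$
with $c_v>0$. The stress and the heat flux are
$$\SSS(\vt,\nabla\vu)=\mu(\vt)\big(\nabla\vu+\nabla^{\rm T}\vu-\Div\vu\,\II\big)+\nu(\vt)\Div\vu\,\II,\qquad \vq=-\kappa(\vt)\nabla\vt.$$
As in \cite{LP}, the functions $\mu,\nu,\kappa$ are continuous on $[0,\infty)$ and
$$c(1+\vt)\le\mu\le C(1+\vt),\qquad 0\le\nu\le C(1+\vt),\qquad c(1+\vt^m)\le\kappa\le C(1+\vt^m).$$
Throughout the paper $\gamma>1$ and $m>2$. Planar flows of a three-dimensional fluid across parallel fibres are included: one replaces $\nu$ by $\nu+\mu/3$.

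\subsection{Weak formulation in perforated domains}

We denote the momentum flux and the entropy production by
$$\TT=\SSS-p\,\II-\vr\vu\otimes\vu,\qquad \Xi=\frac{\SSS:\nabla\vu}{\vt}+\frac{\kappa(\vt)|\nabla\vt|^2}{\vt^2}.$$

\begin{Definition}\label{def}
A weak entropy solution of \eqref{sys1}--\eqref{bc} consists of $0\le\vr\in L^\gamma(\Om_\e)$ of mass $M$, $\vu\in W^{1,2}_0(\Om_\e;\R^2)$ and $\vt>0$ with $\log\vt,\vt^{m/2}\in W^{1,2}(\Om_\e)$, such that the following hold. The zero extensions of $\vr,\vu$ satisfy $\Div(\vr\vu)=0$ in $\mathcal D'(\R^2)$, and $-\Div\TT=\vr\vf$ in $\mathcal D'(\Om_\e)$. For all $\psi\in C^1(\overline{\Om_\e})$,
\begin{equation}\label{ener}
L\int_{\partial\Om_\e}(\vt-\vt_0)\psi=\int_{\Om_\e}(\vr E\vu+p\vu-\SSS\vu+\vq)\cdot\nabla\psi+\int_{\Om_\e}\vr\vf\cdot\vu\,\psi,
\end{equation}
and, if $\psi\ge0$,
\begin{equation}\label{entr}
\int_{\Om_\e}\Xi\psi+L\int_{\partial\Om_\e}\Big(\frac{\vt_0}\vt-1\Big)\psi\le-\int_{\Om_\e}\Big(\vr s\vu+\frac\vq\vt\Big)\cdot\nabla\psi.
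\end{equation}
\end{Definition}

For fixed $\e$ and globally Lipschitz $\mu$, Novotn\'y and Pokorn\'y \cite{NP2} construct weak solutions for all $\gamma>1$ and data of any size. As in the three-dimensional theory \cite{NP1}, the inequality \eqref{entr} is inherited from the approximate problems. We use only Definition \ref{def}, so the results apply to every choice of solutions.

\subsection{Main results}

Let $(\vr_\e,\vu_\e,\vt_\e)$ be weak entropy solutions, extended to $\Om$ as described in Section \ref{s3}. Put
\begin{equation}\label{K}
\K_\beta(\vt)=\frac1{4\pi}\Big(\frac1{\mu(\vt)}+\frac{\beta}{\mu(\vt)+\nu(\vt)}\Big).
\end{equation}

\begin{Theorem}[Large holes]\label{T1}
Let $\sigma_*=0$ and let $\vt_0$ be constant. Then $\vt_\e\to\vt_0$ in $L^k(\Om)$ for all $k<\infty$, $\vr_\e\to\vr$ in $L^k(\Om)$ for all $k<2\gamma$, and $\vu_\e/\sigma^2\to\vv$ weakly in $L^2(\Om)$. The density $\vr$ is positive in $\Om$, and
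\begin{equation}\label{darcy}
\vv=\K_\beta(\vt_0)\big(\vr\vf-\nabla p(\vr,\vt_0)\big).
\end{equation}
Moreover, $\vr$ is the only nonnegative function of mass $M$ for which $W=\frac\gamma{\gamma+1}\vr^{\gamma+1}+\frac{\vt_0}2\vr^2$ belongs to $W^{1,2}(\Om)$ and
\begin{equation}\label{pme}
\int_\Om(\nabla W-\vr^2\vf)\cdot\nabla\psi=0\qquad\text{for all }\psi\in W^{1,2}(\Om).
\end{equation}
\end{Theorem}

Equation \eqref{pme} expresses $\Div(\vr\vv)=0$ in $\Om$ and $\vr\vv\cdot\vn=0$ on $\partial\Om$.

For the critical case we need the increasing bijection $\Psi$ of $[0,\infty)$ and the coefficient $\B$ given by
\begin{equation}\label{B}
\Psi(\vt)=2\pi\int_0^\vt\kappa(z)\K_1(z)\,dz,\qquad
\B(\vt,\xi)=\int_0^1\frac{dt}{\K_1\big(\Psi^{-1}\big(\Psi(\vt)+\frac12(1-t^2)\xi^2\big)\big)}.
\end{equation}

\begin{Theorem}[Critical and tiny holes]\label{T2}
Let $\sigma_*\in(0,\infty]$. Along a subsequence, $\vr_\e\to\vr$ in $L^k(\Om)$ for all $k<2\gamma$, and $\vu_\e\to\vu$, $\vt_\e\to\vt$ weakly in $W^{1,2}(\Om)$. The limit is a weak entropy solution in $\Om$ of \eqref{sys1}--\eqref{bc}, with the momentum equation replaced by
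\begin{equation}\label{brink}
\Div(\vr\vu\otimes\vu)+\nabla p-\Div\SSS+\sigma_*^{-2}\,\B(\vt,|\vu|)\,\vu=\vr\vf.
\end{equation}
For $\sigma_*=\infty$ the last term on the left is absent.
\end{Theorem}

\begin{Remark}
(i) Allaire's coefficient is $\K_0$. It appears in \eqref{darcy} exactly when $\beta=0$. If $\nu=0$, the permeability is $1+\beta$ times the incompressible one.

(ii) The coefficient $\B(\vt,\xi)$ is comparable to $1+\vt+\xi^{2/m}$, so the friction is superlinear. For example, $\mu=1+\vt$, $\nu=0$ and $\kappa=(1+\vt)^3$ give
$$\B(\vt,\xi)=2\pi\int_0^1\Big((1+\vt)^3+\tfrac32(1-t^2)\xi^2\Big)^{1/3}dt.$$

(iii) The limit satisfies the unchanged balance \eqref{sys2}, so the work of the friction is turned into heat. It also satisfies the entropy inequality, a point left open in the setting of \cite{LP}.
\end{Remark}

\section{Uniform bounds}\label{s3}

In this section and the next we omit the index $\e$ of the solution. When a hole is fixed, balls and circles are centred at $x_n$. We assume $\vt_0$ constant if $\sigma_*=0$.

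\subsection{Extensions of functions}

The function $H(\vt)=\log\vt+\vt^{m/2}$ maps $(0,\infty)$ onto $\R$, and $H'\ge1$. For $h=H(\vt)$ we have
\begin{equation}\label{pw}
|\log\vt|+\vt^{m/2}\le C(1+|h|),\qquad |\nabla h|^2\le C\,\Xi,\qquad|\SSS|^2\le C(1+\vt)^2\,\Xi.
\end{equation}
We extend $\vr,\vu,\Xi$ by zero into the holes. We extend $h$ by the operator of \cite[Lemma 4.1, Remark 4.1]{LP}, which goes back to \cite{CS}. It gives $h\in W^{1,2}(\Om)$ with $\|\nabla h\|_{L^2(T_n)}\le C\|\nabla h\|_{L^2(B_{2a}\setminus T_n)}$. In the holes we put $\vt=H^{-1}(h)$, and we note that $\TT=0$ there. Since $\SSS:\nabla\vu\ge\mu(|\nabla\vu|^2-2\det\nabla\vu)\ge0$ and $\int_\Om\det\nabla\vu=0$,
$$D:=\int_\Om\big(|\nabla\vu|^2+|\nabla h|^2+\Xi\big)\le C\int_{\Om_\e}\Xi.$$
Let $D_n$ be the part of $D$ coming from $Q_n$, and $d_n=D_n/\e^2$. Put $\vu_n=\langle\vu\rangle_{Q_n}$ and $h_n=\langle h\rangle_{Q_n}$, and let $\bar g(r)=\langle g\rangle_{\partial B_r}$.

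We shall use the Ne\v cas inequality, which is dual to Bogovskii's estimate \cite[Section III.3]{Ga}. If $\nabla p=\Div\mathbb A+\vb$ in a bounded Lipschitz domain $G$ and $1<q<\infty$, then
\begin{equation}\label{necas}
[p-\langle p\rangle_G]_{q,G}\le C\big([\mathbb A]_{q,G}+\operatorname{diam}G\,[\vb]_{q,G}\big).
\end{equation}
The constant is invariant under dilations and is uniform for the domains $B_2\setminus\overline{T_n^0}$.

For fixed $\e$, if $\vr\in L^r$ with $r>1$, then \eqref{necas} gives $p\in L^k$, and so $\vr\in L^{\gamma k}$, for all $k<\min\{r,2\}$. By iteration $p\in L^q(\Om_\e)$ for all $q<2$. The same is then true of all the fluxes in Definition \ref{def}, so test functions of class $W^{1,k}$, $k>2$, are allowed.

From now on $q\in(1,2)$ is any exponent with $\ell:=\gamma q>2$, and $\vr_n=[\vr]_{\ell,Q_n}$.

\begin{Lemma}\label{Lp}
For $\delta a\le r\le\delta\e$ and $k<\infty$,
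\begin{gather}
|\vu_n|+[\vu]_{k,B_r}+|\bar h(r)-h_n|+[h-h_n]_{k,B_r}\le C(\Lambda D_n)^{1/2},\label{lp1}\\
|\bar\vu(\delta\e)-\vu_n|+|\bar h(\delta\e)-h_n|\le CD_n^{1/2},\qquad
\int_{\partial T_n}\vt\le Ca\big(1+|h_n|+(\Lambda D_n)^{1/2}\big).\label{lp2}
\end{gather}
Moreover, $\|\vu\|_{L^2(\Om)}\le C\sigma\|\nabla\vu\|_{L^2(\Om)}$.
\end{Lemma}

\begin{proof}
For $g\in W^{1,2}(Q_n)$ we have
\begin{equation}\label{circ}
2\pi\int_{\delta a}^{\delta\e}|r\bar g'(r)|^2\,\frac{dr}r\le\int_{Q_n}|\nabla g|^2.
\end{equation}
Hence $\bar g$ varies by at most $\Lambda^{1/2}\|\nabla g\|_{L^2(Q_n)}$. By the scale invariant Sobolev and trace inequalities, $[g-\bar g(r)]_{k,B_r}$, $[g-\bar g(\delta\e)]_{k,Q_n}$ and $[g-\bar g(a)]_{1,\partial T_n}$ are at most $C\|\nabla g\|_{L^2(Q_n)}$. Since $\bar\vu(\delta a)=\mathbf 0$, this gives \eqref{lp1}, \eqref{lp2} and $\|\vu\|_{L^2(Q_n)}\le C\sigma\|\nabla\vu\|_{L^2(Q_n)}$. The rest of $\Om$ lies within distance $C\e$ of $\partial\Om$, and there the $L^2$ norm of $\vu$ is at most $C\e\|\nabla\vu\|_{L^2(\Om)}$.
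\end{proof}

\subsection{Forces on the holes}

The force $\vF_n\in\R^2$ exerted on $T_n$ is defined by
\begin{equation}\label{F}
\vF_n\cdot\vb=\int\vr\vf\cdot\vp-\int\TT:\nabla\vp,
\end{equation}
where $\vp$ is Lipschitz, has compact support in $Q_n$, and equals the constant $\vb$ near $\overline{T_n}$. By the momentum equation it does not depend on the choice of $\vp$. Let
$$\vg_\e=\sum_n\e^{-2}\vF_n\mathbf 1_{Q_n}.$$
We fix a smooth radial function $\zeta$, supported in $B_2$, with $\zeta=1$ on $B_1$.

\begin{Lemma}\label{LF}
Let $2a\le r_1\le\delta\e$, $\lambda=\log(r_1/a)$ and $\tau_n=1+|h_n|^{2/m}+(\Lambda D_n)^{1/m}$. Then
\begin{equation}\label{F1}
|\vF_n|\le C\tau_n\Big(\frac1\lambda\int_{B_{r_1}}\Xi\Big)^{1/2}+\frac{C\vr_n}\lambda\big(\e\Lambda D_n+\e^2\big).
\end{equation}
In particular,
\begin{equation}\label{F2}
\e^{-2}|\vF_n|\le C\sigma^{-1}\tau_nd_n^{1/2}+C\vr_n\big(\e d_n+\Lambda^{-1}\big).
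\end{equation}
\end{Lemma}

\begin{proof}
Let $x_n=0$ and $a\le r\le r_1/2$. With the divergence free field $\vp=\nabla^\perp(\zeta(x/r)\,x^\perp\cdot\vb)$ in \eqref{F} we get
$$|\vF_n|\le\frac Cr\int_{B_{2r}\setminus B_r}\big(|\SSS|+\vr|\vu|^2\big)+C\int_{B_{2r}}\vr.$$
Now use \eqref{pw}, \eqref{lp1} and $[\vr]_{\ell,B_{2r}}\le C(\e/r)^{2/\ell}\vr_n$. This gives
$$|\vF_n|\le C\tau_n\Big(\int_{B_{2r}\setminus B_r}\Xi\Big)^{1/2}+C\vr_n\Big(\frac r\e\Big)^{1-2/\ell}\big(\e\Lambda D_n+\e^2\big).$$
Averaging over the radii $r=2^ja$, whose number is comparable to $\lambda$, yields \eqref{F1}. For \eqref{F2} take $r_1=\delta\e$.
\end{proof}

Regard the terms on the right of \eqref{F2} as piecewise constant functions $g'$ and $g''$, so that $|\vg_\e|\le g'+g''$. Let $1/k_0=1/2+1/m$; then $k_0>1$. H\"older's inequality and $\vr_n\le\e^{-2/\ell}\|\vr\|_{L^\ell}$ give
\begin{equation}\label{F3}
\begin{aligned}
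\|g'\|_{L^{k_0}}&\le C\sigma^{-1}D^{1/2}\big(1+\|h\|_{L^2}^{2/m}+(\sigma^2D)^{1/m}\big),\\
\|g''\|_{L^1}&\le C\big(\e^{1-2/\ell}D+\Lambda^{-1}\big)\|\vr\|_{L^\ell}.
\end{aligned}
\end{equation}

\subsection{Bounds on the solution}

\begin{Proposition}\label{PB}
For every $q<2$,
$$\|p\|_{L^q(\Om)}+\|\TT\|_{L^q(\Om)}+\|h\|_{W^{1,2}(\Om)}\le C,\qquad D\le C\min\{1,\sigma^2\}.$$
If $\sigma_*=0$, then $\|h-H(\vt_0)\|_{L^2(\Om)}\le C\sigma$. The sequence $\vg_\e$ is equi-integrable, and it tends to zero in $L^1(\Om)$ if $\sigma_*=\infty$. Finally,
\begin{equation}\label{ext}
-\Div\TT=\vr\vf-\sum_n\vF_n\delta_{x_n}+\mathbf r_\e\quad\text{in }\mathcal D'(\Om),\qquad \mathbf r_\e\to\mathbf 0\ \text{ in }W^{-1,q}(\Om).
\end{equation}
\end{Proposition}

\begin{proof}
Let $X=1+\|\vr\|_{L^\ell}$. By $\eta$ we denote positive exponents that can be made arbitrarily small.

\emph{Step 1: velocity, temperature and forces.} Take $\psi=1$ in \eqref{ener} and \eqref{entr}. If $\sigma_*>0$, then $|\partial\Om_\e|\le C(1+a/\e^2)\le C$, and \eqref{entr} gives $D\le C$. If $\sigma_*=0$, we add $\vt_0$ times \eqref{entr} to \eqref{ener} and use Lemma \ref{Lp}:
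\begin{equation}\label{ball}
D+\int_{\partial\Om_\e}\frac{(\vt-\vt_0)^2}\vt\le C\int_\Om\vr|\vu|\le C\sigma XD^{1/2}.
\end{equation}
So $D^{1/2}\le C\sigma X$ in that case. In both cases, interpolating $\vr$ between $L^1$ and $L^\ell$,
$$D+\int_{\partial\Om}\Big(\vt+\frac1\vt\Big)\le C+C\int_\Om\vr|\vu|\le C+CX^\eta D^{1/2}.$$
Hence $D\le CX^\eta$, and $|h|\le CX^\eta$ on at least half of $\partial\Om$. Poincar\'e's inequality gives $\|h\|_{W^{1,2}}\le CX^\eta$. Together with \eqref{F3} and $m>2$ this yields
\begin{equation}\label{st1}
\|\SSS\|_{L^q}+\|\vr|\vu|^2\|_{L^q}+\|\vr\|_{L^q}+\sum_n|\vF_n|\le CX^{1+\eta}.
\end{equation}

\emph{Step 2: pressure.} A field $\vp\in W_0^{1,q'}(\Om;\R^2)$ is H\"older continuous, because $q'>2$. Put
$$\tilde\vp=\vp-\sum_n\zeta\Big(\frac{x-x_n}a\Big)\big(\vp-\vp(x_n)\big).$$
This field is constant on each $B_a(x_n)$, so the momentum equation and \eqref{F} give
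\begin{equation}\label{tilde}
\int_\Om\TT:\nabla\tilde\vp=\int_\Om\vr\vf\cdot\tilde\vp-\sum_n\vF_n\cdot\vp(x_n).
\end{equation}
By Morrey's inequality, on each $B_{2a}(x_n)$,
\begin{equation}\label{morrey}
\|\nabla(\vp-\tilde\vp)\|_{L^{q'}}+a^{-1}\|\vp-\tilde\vp\|_{L^{q'}}\le C\|\nabla\vp\|_{L^{q'}}.
\end{equation}
Let $g\in L^{q'}(\Om_\e)$ have mean zero and norm one, and extend it by zero. Bogovskii's operator in $\Om$ gives $\vp$ with $\Div\vp=g$ and $\|\vp\|_{W_0^{1,q'}}\le C$. We write
$$\int pg=\int p\Div\tilde\vp+\sum_n\int_{B_{2a}(x_n)\setminus T_n}p\Div(\vp-\tilde\vp).$$
The first term is at most $CX^{1+\eta}$ by \eqref{tilde} and \eqref{st1}. Both $\Div\vp$ and $\Div\tilde\vp$ vanish on $T_n$, so $\Div(\vp-\tilde\vp)$ has mean zero on $B_{2a}\setminus T_n$. We may therefore subtract from $p$ its mean over this set. By \eqref{necas}, \eqref{morrey} and \eqref{st1} the sum is also at most $CX^{1+\eta}$. Thus $\|p-\langle p\rangle_{\Om_\e}\|_{L^q(\Om_\e)}\le CX^{1+\eta}$.

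By Chebyshev's inequality, $\vr\le C$ and $\vt\le CX^\eta$ on at least half of $\Om_\e$. This controls $\langle p\rangle_{\Om_\e}$, and
$$(X-1)^\gamma\le\|p\|_{L^q}\le CX^{1+\eta}.$$
Choosing $\eta<\gamma-1$ we get $X\le C$.

\emph{Step 3: conclusion.} The bounds on $p,\TT,h,D$ follow, since $q$ may be arbitrarily close to $2$. The claims on $\vg_\e$ follow from \eqref{F3}. If $\sigma_*=0$, then \eqref{ball} shows that $|h-H(\vt_0)|\le C\sigma$ on half of $\partial\Om$, and Poincar\'e's inequality gives the $L^2$ bound. By \eqref{tilde}, equation \eqref{ext} holds with
$$\langle\mathbf r_\e,\vp\rangle=\int\TT:\nabla(\vp-\tilde\vp)-\int\vr\vf\cdot(\vp-\tilde\vp).$$
The set $\bigcup_nB_{2a}(x_n)$ has measure $O(a^2/\e^2)$, and $\TT,\vr$ are bounded in $L^{k}$ for some $k>q$. So \eqref{morrey} shows that $\mathbf r_\e\to\mathbf 0$.
\end{proof}

\section{The force on a single hole}\label{s4}

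In this section $\sigma_*<\infty$. Let $A_R=B_{4R}\setminus\overline{B_R}$ and $p_n=\langle p\rangle_{A_{\delta\e/4}}$. Given $\Gamma\ge1$, we call the cell $Q_n$ \emph{$\Gamma$-regular} if
\begin{equation}\label{reg1}
d_n\le\Gamma\sigma^2,\qquad|h_n|\le\Gamma,\qquad\langle p^q\rangle_{Q_n}\le\Gamma,
\end{equation}
and, in the case $\sigma_*=0$, also
\begin{equation}\label{reg2}
|h_n-H(\vt_0)|\le\Gamma\sigma,\qquad p_n\ge1/\Gamma.
\end{equation}

\begin{Proposition}\label{PD}
Let $Q_{n}$, $n=n(\e)$, be $\Gamma$-regular cells such that $\vu_n/\sigma^2\to\vv$ and $h_n\to H(\vt_*)$ along a sequence $\e\to0$. Then
$$\frac{\vF_n}{\e^2}\to\frac{\vv}{\K_\beta(\vt_0)}\quad\text{if }\sigma_*=0,\qquad\quad
\frac{\vF_n}{\e^2}\to\B(\vt_*,\sigma_*^2|\vv|)\,\vv\quad\text{if }\sigma_*>0.$$
\end{Proposition}

\begin{proof}
Let $x_n=0$; constants may now depend on $\Gamma$. We have $\Lambda D_n\le\Gamma\sigma^4$. By \eqref{lp1}, for $\delta a\le R\le\delta\e$ and $k<\infty$,
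\begin{equation}\label{loc}
[\vu]_{k,B_R}\le C\sigma^2,\qquad[h]_{k,B_R}\le C,\qquad[\vr]_{\ell,B_R}\le C(\e/R)^{2/\ell}.
\end{equation}
In particular,
\begin{equation}\label{varpi}
[\vr|\vu|^2+\e\vr]_{q,B_R}\le C\varpi(R),\qquad\varpi(R):=(\e/R)^{2/\ell}(\sigma^4+\e).
\end{equation}
By \eqref{F2}, $\vF_n/\e^2$ is bounded. We may assume that it converges to some $\vg\in\R^2$, and we have to identify $\vg$.

\medskip
\emph{Step 1: radial profiles.} For $t\in[0,1]$ let
$$r(t)=\delta a\,(\e/a)^t,\qquad\vU_\e(t)=\sigma^{-2}\bar\vu(r(t)),\qquad Z_\e(t)=\bar h(r(t)).$$
By \eqref{circ}, $\int_0^1|\vU_\e'|^2\le C$ and $\int_0^1|Z_\e'|^2\le C\sigma^4$. Along a subsequence, $\vU_\e\to\vU$ and $Z_\e\to H(\Theta)$, uniformly and weakly in $W^{1,2}(0,1)$. Since $B_{\delta a}\subset T_n$, and by \eqref{lp2},
$$\vU(0)=\mathbf 0,\qquad\vU(1)=\vv,\qquad\Theta(1)=\vt_*.$$
If $\sigma_*=0$, then $|Z_\e-H(\vt_0)|\le C\sigma$ and $\Theta\equiv\vt_0$.

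Consider the maximal function
$$\mathcal M_\e(t)=\sup_{j\ge1}\frac1{j\e^4}\int_{Q_n\cap\{2^{-j}r(t)<|x|<2^jr(t)\}}\big(|\nabla\vu|^2+|\nabla h|^2\big).$$
The Hardy--Littlewood inequality in the variable $\log|x|$ gives
\begin{equation}\label{HL}
|\{t\in(0,1):\mathcal M_\e(t)>N\}|\le\frac{CD_n}{N\Lambda\e^4}\le\frac CN.
\end{equation}

\medskip
\emph{Step 2: rescaling at one radius.} In Steps 2--5 we fix $t_\e\to t\in(0,1)\setminus\{\beta\}$, possibly along a subsequence, such that $\mathcal M_\e(t_\e)$ is bounded. We write $r=r(t_\e)$. Then $r/a\to\infty$, and $r/\e$ is exponentially small in $\Lambda$. Since $\sigma^4/\e=\sigma^2\e\Lambda\le C\Lambda$,
\begin{equation}\label{small}
\frac{r\varpi(r)}{\e^2}\le C\Lambda\Big(\frac r\e\Big)^{1-2/\ell}\to0,\qquad
\int_{B_{2r}}\vr=o(\e^2),\qquad\int_{B_{2r}}\vr|\vu|=o(\e^2\sigma^2).
\end{equation}
Moreover, by \eqref{regime},
\begin{equation}\label{zones}
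r/\e^2\to0\quad\text{if }t<\beta,\qquad\quad r/\sigma^2\to\infty\quad\text{if }t>\beta.
\end{equation}
The second case occurs only when $\sigma_*=0$.

We regard all functions as functions of $y=x/r$. The subscript ``loc'' refers to $\R^2\setminus\{0\}$. Set
$$\vw_\e=\frac{\vu-\bar\vu(r)}{\e^2},\qquad z_\e=\frac{h-\bar h(r)}{\e^2},\qquad P_\e=\frac r{\e^2}(p-p_n),\qquad\Theta_\e=H^{-1}(\bar h(r)).$$
The sequences $\vw_\e$ and $z_\e$ are bounded in $W^{1,2}_{\rm loc}$. Along a subsequence they converge weakly to $\vw$ and $z$, and
\begin{equation}\label{growth}
\int_{2^{-j}<|y|<2^j}|\nabla\vw|^2\le Cj,\qquad j\ge1.
\end{equation}
We have $\vu/\sigma^2=\vU_\e(t_\e)+\vw_\e/\Lambda$ and $|\vt-\Theta_\e|\le\e^2|z_\e|$. Hence
\begin{equation}\label{const}
\vu/\sigma^2\to\vU(t),\qquad\vt\to\Theta(t)\qquad\text{in }L^k_{\rm loc}\text{ for all }k<\infty.
\end{equation}
Therefore $r\SSS/\e^2=\SSS(\vt,\nabla_y\vw_\e)$ converges weakly in $L^q_{\rm loc}$ to $\SSS(\Theta(t),\nabla\vw)$.

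For the pressure, apply \eqref{necas} on $A_R$, where $R=2^jr\in[a,\delta\e/4]$ and $j$ is real. By \eqref{loc}, \eqref{varpi} and the bound on $\mathcal M_\e(t_\e)$,
$$[p-\langle p\rangle_{A_R}]_{q,A_R}\le C\,\frac{\e^2}r\,2^{-j}(1+|j|)^{1/2}+C\varpi(R).$$
The annuli $A_R$ and $A_{R'}$ overlap in a fixed proportion if $R\le R'\le2R$. We sum along a dyadic chain ending at $A_{\delta\e/4}$. Both terms decay geometrically, so \eqref{small} gives, for each fixed $j\in\mathbb Z$,
\begin{equation}\label{decay}
\limsup_{\e\to0}\,[P_\e]_{q,A_{2^j}}\le C2^{-j}(1+|j|)^{1/2}.
\end{equation}
Let $P$ be a weak limit of $P_\e$ in $L^q_{\rm loc}$.

Divide \eqref{F} by $\e^2$. The convective term and the force $\vr\vf$ disappear by \eqref{varpi} and \eqref{small}, and the constant $p_n$ does not contribute. We obtain
\begin{equation}\label{lim}
\int\big(\SSS(\Theta(t),\nabla\vw)-P\,\II\big):\nabla\vp\,dy=-\vg\cdot\vb
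\end{equation}
for all compactly supported Lipschitz fields $\vp$ that equal $\vb$ near the origin.

\medskip
\emph{Step 3: solution of \eqref{lim}.} Here $\mu,\nu$ are evaluated at $\Theta(t)$. Put
$$\omega=\curl\vw,\qquad G=P-(\mu+\nu)\Div\vw,\qquad\vn=y/|y|.$$
The integrand in \eqref{lim} equals $\mu\omega\curl\vp-G\Div\vp$ up to terms of the form $\nabla w_i\cdot\nabla^\perp\varphi_j$, and these integrate to zero. Taking $\vb=\mathbf 0$ we find $\nabla G=\mu\nabla^\perp\omega$. So $\omega$ is harmonic in $\R^2\setminus\{0\}$. In its expansion in polar coordinates, \eqref{growth} excludes every term except those of degree $-1$. Thus, for some $\mathbf c\in\R^2$ and $G_0\in\R$,
$$\omega=\frac{\mathbf c\cdot\vn^\perp}{|y|},\qquad G=G_0-\mu\,\frac{\mathbf c\cdot\vn}{|y|}.$$
The choice $\vp=\zeta\vb$ in \eqref{lim} gives $\vg=2\pi\mu\,\mathbf c$.

For any vector field, $\partial_{\vn}\vw$ and $(\Div\vw)\vn+\omega\vn^\perp$ differ by a tangential derivative. So they have the same mean over circles. The mean of $\omega\vn^\perp$ is $\vg/(4\pi\mu|y|)$. If $P=0$, then $\Div\vw=-G/(\mu+\nu)$, and the mean of $(\Div\vw)\vn$ is $\vg/(4\pi(\mu+\nu)|y|)$. Consequently,
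\begin{equation}\label{drift}
\frac{\bar\vw(2)-\bar\vw(1)}{\log2}=
\begin{cases}\K_0(\Theta(t))\,\vg&\text{if }\Div\vw=0,\\ \K_1(\Theta(t))\,\vg&\text{if }P=0.\end{cases}
\end{equation}

\medskip
\emph{Step 4: the continuity equation selects the case.}

(a) \emph{If $t>\beta$, then $\Div\vw=0$.} Define $\vr_*$ by $p(\vr_*,\Theta_\e)=p_n$. By \eqref{reg1} and \eqref{reg2}, $c\le\vr_*\le C$. Since $\partial_\vr p\ge\vt$,
$$\Theta_\e|\vr-\vr_*|\le|p(\vr,\Theta_\e)-p_n|\le\frac{\e^2}r|P_\e|+\e^2\vr|z_\e|.$$
Here $\vr$ is bounded in $L^\ell_{\rm loc}$, by \eqref{decay} and \eqref{zones}. As $\sigma^2/r\to0$ and $\sigma\to0$, it follows that $\Lambda(\vr-\vr_*)\to0$ in $L^q_{\rm loc}$. The continuity equation reads
$$\vr_*\Div\vw_\e=-\Div\big(\Lambda(\vr-\vr_*)\,\vu/\sigma^2\big).$$
By \eqref{const} the right-hand side tends to zero in distributions.

(b) \emph{If $t<\beta$ and $\vU(t)\ne\mathbf 0$, then $rp/\e^2\to0$ in $L^k_{\rm loc}$ for $k<q$, and $P=0$.} By \eqref{zones}, $rp/\e^2=P_\e+o(1)$. The function $\rho_\e=(r/\e^2)^{1/\gamma}\vr$ satisfies $\rho_\e^\gamma\le rp/\e^2$. By \eqref{decay} it has, along a subsequence, a weak limit $\rho\ge0$ in $L^\ell_{\rm loc}$, and
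\begin{equation}\label{strip}
\int_{A_{2^j}}\rho^\ell\le C2^{(2-q)j}(1+j)^{q/2}=o(2^j)\qquad\text{as }j\to\infty,
\end{equation}
because $q>1$. The continuity equation and \eqref{const} give $\vU(t)\cdot\nabla\rho=0$ in $\R^2\setminus\{0\}$. So $\rho$ is constant on almost every line parallel to $\vU(t)$. If $\rho\not\equiv0$, a strip of such lines contributes at least $c2^j$ to the integral in \eqref{strip} for large $j$, which is impossible.

Hence $\rho=0$, and $\rho_\e\to0$ in $L^1_{\rm loc}$ because $\rho_\e\ge0$. Then
$$rp/\e^2=\rho_\e^\gamma+(r/\e^2)^{1-1/\gamma}\rho_\e\vt$$
tends to zero locally in measure. It is bounded in $L^q_{\rm loc}$, and the claim follows.

\medskip
\emph{Step 5: the heat flux.} Let $\psi=1$ for $|y|\le1$, $\psi=1-\log|y|/\log2$ for $1<|y|<2$, and $\psi=0$ otherwise. Suppose that $\sigma_*>0$ and $\vU(t)\ne\mathbf 0$. We use $\psi$ in \eqref{ener} and divide by $\e^2$.

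The boundary term is $O(a/\e^2)=o(1)$ by \eqref{lp2}. The terms containing $\vr E$, $p$ and $\vf$ tend to zero by Step 4(b), \eqref{varpi} and \eqref{small}. Since $r\vq/\e^2=-(\kappa/H')(\vt)\nabla_yz_\e$, there remains
$$\sigma_*^2\int\SSS(\Theta(t),\nabla\vw):\nabla\big(\psi\vU(t)\big)+\frac\kappa{H'}(\Theta(t))\int\nabla z\cdot\nabla\psi=0.$$
By \eqref{lim} with $P=0$, this means that
\begin{equation}\label{heat}
2\pi\,\frac\kappa{H'}(\Theta(t))\,\frac{\bar z(2)-\bar z(1)}{\log2}=-\sigma_*^2\,\vg\cdot\vU(t).
\end{equation}

\medskip
\emph{Step 6: equations for the profiles.} With $l=(\log2)/\Lambda$ we have
$$\frac{\vU_\e(t_\e+l)-\vU_\e(t_\e)}l=\frac{\bar\vw_\e(2)-\bar\vw_\e(1)}{\log2},\qquad
\frac{Z_\e(t_\e+l)-Z_\e(t_\e)}l=\sigma^2\,\frac{\bar z_\e(2)-\bar z_\e(1)}{\log2}.$$
Means over circles converge under weak convergence in $W^{1,2}_{\rm loc}$.

Let $J$ be a compact subset of $(\beta,1)$ or of $\{0<t<\beta:\vU(t)\neq\mathbf 0\}$. The sequence $t_\e$ was arbitrary. So for each $N$ these difference quotients converge, uniformly on $J\cap\{\mathcal M_\e\le N\}$, to the values given by \eqref{drift} and \eqref{heat}. They are also bounded in $L^2(J)$ and converge weakly to $\vU'$ and $H(\Theta)'$. Letting $N\to\infty$ and using \eqref{HL}, we obtain
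\begin{align}
&\vU'=\K_0(\Theta)\,\vg&&\text{a.e. in }(\beta,1),\label{ode0}\\
&\vU'=\K_1(\Theta)\,\vg,\qquad2\pi\kappa(\Theta)\Theta'=-\sigma_*^4\,\vg\cdot\vU&&\text{a.e. in }(0,\beta)\cap\{\vU\ne\mathbf 0\}.\label{ode1}
\end{align}
For $\sigma_*=0$ the equation for $\Theta$ holds because $\Theta$ is constant.

On $\{\vU=\mathbf 0\}$ we have $\vU'=\mathbf 0$ a.e. Hence $\vU$ is a nondecreasing, nonnegative multiple of $\vg$. If $\vg=\mathbf 0$, then $\vv=\mathbf 0$ and we are done. So let $\vg\neq\mathbf 0$. The zeros of $\vU$ in $[0,\beta]$ then form an interval $[0,t_0]$.

\medskip
\emph{Step 7: $t_0=0$.} Suppose that $t_0>0$. By \eqref{HL} we can choose $t_\e\in[t_0/3,2t_0/3]$ with $\mathcal M_\e(t_\e)$ bounded, and we may assume $t_\e\to t$. Step 2 applies with $t<\beta$ and $\vU(t)=\mathbf 0$.

Take $\psi$ from Step 5 and add $\Theta_\e$ times \eqref{entr} to \eqref{ener}. This is a local form of the balance of ballistic free energy, cf.\ \cite{FN}. In the variable $x$ it reads
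\begin{multline*}
\Theta_\e\int\Xi\psi+L\int_{\partial T_n}\frac{(\vt-\Theta_\e)(\vt-\vt_0)}\vt\\
\le\int\vr\vf\cdot\vu\,\psi+\int\Big((\vr E+p-\Theta_\e\vr s)\vu-\SSS\vu\Big)\cdot\nabla\psi+\int\Big(1-\frac{\Theta_\e}\vt\Big)\vq\cdot\nabla\psi.
\end{multline*}
We estimate the terms one by one.
\begin{itemize}
\item The boundary integrand is at least $-(\sqrt{\Theta_\e}-\sqrt{\vt_0})^2\ge-C\sigma^2$. This follows from Step 1 if $\sigma_*=0$, and is trivial otherwise. Since $a<r=o(\e^2)$, the boundary term is at least $-o(\e^2\sigma^2)$.
\item The first term on the right is $o(\e^2\sigma^2)$ by \eqref{small}.
\item We have $\vr|s|\le C(1+p)(1+|h|)$. By Step 2, $r\e^{-2}(\vr E+p+\vr|s|+|\SSS|)$ is therefore bounded in $L^k_{\rm loc}$ for $k<q$. By \eqref{const}, $\vu/\sigma^2\to\mathbf 0$ in every $L^k_{\rm loc}$. So the second term is $o(\e^2\sigma^2)$.
\item Finally, $r|1-\Theta_\e/\vt|\,|\vq|\le C\e^4(1+|h|)|z_\e||\nabla_yz_\e|$. So the last term is $O(\e^4)=o(\e^2\sigma^2)$.
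\end{itemize}
Thus $\int_{B_r}\Xi=o(\e^2\sigma^2)=o(\e^4\Lambda)$. Now use \eqref{F1} with $r_1=r$, for which $\lambda\ge c\Lambda$. It gives
$$|\vF_n|\le o(\e^2)+C\Lambda^{-1}(\e\sigma^4+\e^2)=o(\e^2).$$
This contradicts $\vg\ne\mathbf 0$.

\medskip
\emph{Step 8: integration.} By Step 7, \eqref{ode1} holds a.e.\ in $(0,\beta)$. If $\sigma_*=0$, then
$$\vv=\vU(1)=\big(\beta\K_1(\vt_0)+(1-\beta)\K_0(\vt_0)\big)\vg=\K_\beta(\vt_0)\,\vg.$$
If $\sigma_*>0$, then $\beta=1$, and \eqref{ode1} gives $\Psi(\Theta)'=-\sigma_*^4\,\vU\cdot\vU'$. Hence
$$\Psi(\Theta)+\tfrac12\sigma_*^4|\vU|^2=\Psi(\vt_*)+\tfrac12\sigma_*^4|\vv|^2\qquad\text{on }[0,1].$$
This first integral is an analogue of the Kohlrausch--Diesselhorst relation for Joule heating. It expresses $\Theta$ through $|\vU|$. Since $|\vg|=|\vU|'/\K_1(\Theta)$, we integrate over $(0,1)$ and take $|\vU|/|\vv|$ as the new variable. The result is $|\vg|=\B(\vt_*,\sigma_*^2|\vv|)|\vv|$. As $\vv$ is a positive multiple of $\vg$, the proof is complete.
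\end{proof}

\section{Limit passage}

By Proposition \ref{PB} we may pass to a subsequence along which $\vu_\e\to\vu$ and $h_\e\to h$ weakly in $W^{1,2}(\Om)$, $\vr_\e\to\vr$ weakly in $L^k(\Om)$ for $k<2\gamma$, and $\vg_\e\to\vg$ weakly in $L^1(\Om)$. Put $\vt=H^{-1}(h)>0$. Then $\vu_\e$, $\vt_\e$ and $\log\vt_\e$ converge strongly in every $L^k(\Om)$, $k<\infty$. Also $\vt_\e\to\vt$ weakly in $W^{1,2}(\Om)$.

The measures $\sum_n\vF_n\delta_{x_n}$ are bounded and converge weakly to $\vg$. Bounded sets of measures are precompact in $W^{-1,q}(\Om)$ for $q<2$. So \eqref{ext} gives
\begin{equation}\label{cpt}
-\Div\TT_\e\to\vr\vf-\vg\qquad\text{strongly in }W^{-1,q}(\Om),\quad q<2.
\end{equation}

Let $\hat\vu_\e,\hat h_\e,\hat p_\e$ be the functions equal to $\vu_n,h_n,p_n$ on $Q_n$ and to zero elsewhere. Suppose that $\sigma_*<\infty$. By Proposition \ref{PB} and Chebyshev's inequality, the cells violating one of the upper bounds in \eqref{reg1} or \eqref{reg2} have total area at most $C/\Gamma$.

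On $\Gamma$-regular cells $\vu_n/\sigma^2$ and $h_n$ are bounded. Arguing by contradiction, we see from Proposition \ref{PD} that, uniformly on these cells,
\begin{equation}\label{unif}
\begin{aligned}
&\vg_\e-\frac{\hat\vu_\e}{\sigma^2\K_\beta(\vt_0)}\to\mathbf 0&&\text{if }\sigma_*=0,\\
&\vg_\e-\sigma_*^{-2}\B\big(H^{-1}(\hat h_\e),|\hat\vu_\e|\big)\hat\vu_\e\to\mathbf 0&&\text{if }0<\sigma_*<\infty.
\end{aligned}
\end{equation}

\subsection{Large holes: proof of Theorem \ref{T1}}

Here $\vt=\vt_0$, and $\|\vu_\e\|_{L^2}\le C\sigma^2$ by Lemma \ref{Lp} and Proposition \ref{PB}. We may assume that $\vu_\e/\sigma^2\to\vv$ weakly in $L^2$. Since $\|\vu_\e-\hat\vu_\e\|_{L^2}\le C\e\sigma=o(\sigma^2)$, the sequence $\hat\vu_\e/\sigma^2$ has the same weak limit.

Both $\SSS_\e$ and $\vr_\e\vu_\e\otimes\vu_\e$ tend to zero in $L^q$. By \eqref{cpt} and the Ne\v cas inequality in $\Om$, the pressure $p_\e$ converges strongly in $L^q(\Om)$ to some $p$, and
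$$\nabla p=\vr\vf-\vg.$$
The pressure is strictly increasing in the density. So $\vr_\e\to\vr$ in measure, hence in $L^k$ for $k<2\gamma$, and $p=p(\vr,\vt_0)$. In particular $\int_\Om\vr=M$ and
\begin{equation}\label{cont}
\int_\Om\vr\vv\cdot\nabla\psi=0\qquad\text{for all }\psi\in C^1(\overline\Om).
\end{equation}

We also have $\hat p_\e\to p$ in $L^1$. Hence the part of $\{p>2/\Gamma\}$ not covered by $\Gamma$-regular cells has area at most $C/\Gamma+o(1)$. So the convergence \eqref{unif} holds in measure on $\{\vr>0\}$, and by equi-integrability it holds in $L^1$ there. This proves \eqref{darcy} on $\{\vr>0\}$.

It remains to exclude vacuum and to prove uniqueness. We know that $p\in W^{1,1}(\Om)$, and that $\vr\nabla p=\vr^2\vf-\vr\vv/\K_\beta(\vt_0)$ lies in $L^k$ for some $k>1$. Since $dW/dp=\vr$, the chain rule gives $W\in W^{1,k}(\Om)$ and $\nabla W=\vr\nabla p$. By \eqref{cont}, the identity \eqref{pme} holds for $\psi\in C^1(\overline\Om)$.

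Write $\vr^2=b(W)$. Then $b(0)=0$ and $0\le b'\le2/\vt_0$, so $\vr^2\vf\in L^2$. The weak Neumann problem in a $C^2$-domain has at most one solution in $W^{1,k}$, up to constants. Therefore $W\in W^{1,2}(\Om)$, and \eqref{pme} holds as stated.

Thus $W\ge0$ solves $\Div(\nabla W-W\mathbf a)=0$ with the bounded coefficient $\mathbf a=b(W)\vf/W$, taken to be zero where $W=0$. By Harnack's inequality \cite[Theorem 8.20]{GT} and $M>0$, we have $W>0$ in $\Om$. So \eqref{darcy} holds a.e.\ in $\Om$.

For uniqueness we use a standard truncation argument, cf.\ \cite{CC}. Let $Y=W_1-W_2$ be the difference of two solutions. Test the difference of the equations with $\psi_k=\min\{Y^+,k\}/k$, $k>0$. Since $b$ is Lipschitz,
$$\|\nabla\psi_k\|_{L^2}\le C|\{0<Y<k\}|^{1/2}\to0\qquad\text{as }k\to0.$$
So $\mathbf 1_{\{Y>0\}}$ is constant, and the two densities are ordered. They have the same mass, hence they coincide. It follows that the whole family converges. \qed

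\subsection{Critical and tiny holes: strong convergence of the density}

Let $\sigma_*>0$. We follow the method of the effective viscous flux of Lions \cite{Li}, with the commutator idea of Feireisl \cite{Fe} for the variable viscosity.

\begin{Lemma}\label{LG}
The sequence $G_\e=p_\e-(\mu+\nu)(\vt_\e)\Div\vu_\e$ is precompact in $L^q_{\rm loc}(\Om)$ for all $q<2$.
\end{Lemma}

\begin{proof}
Since $\vr_\e\vu_\e\in L^2$, the continuity equation gives $\Div(\vr_\e\vu_\e\otimes\vu_\e)=\vr_\e(\vu_\e\cdot\nabla)\vu_\e$. This is bounded in $L^1$. By \eqref{cpt}, $\Div(\SSS_\e-p_\e\II)$ is precompact in $W^{-1,q}(\Om)$. We write
$$\SSS_\e-p_\e\II=\mu(\vt_\e)\mathbb A_\e-G_\e\II,\qquad\mathbb A_\e=\nabla\vu_\e+\nabla^{\rm T}\vu_\e-2\Div\vu_\e\,\II,$$
and note that $\Div\Div\mathbb A_\e=0$. Let $\mathcal R=\Delta^{-1}\Div\Div$ on $\R^2$, and let $\chi\in C_c^\infty(\Om)$. Then
$$\chi G_\e=\mathcal R\big(\chi\mu(\vt_\e)\mathbb A_\e\big)-\mathcal R\big(\chi(\SSS_\e-p_\e\II)\big).$$
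The last term is bounded in $L^q$, and its gradient is precompact in $W^{-1,q}(\R^2)$. So it is precompact in $L^q_{\rm loc}$.

In the first term we replace $\chi\mu(\vt_\e)$ by a function $g\in C_c^\infty(\Om)$. The error in $L^q$ is at most $C\|\chi\mu(\vt_\e)-g\|_{L^k}$, where $1/k=1/q-1/2$. Its upper limit as $\e\to0$ can be made arbitrarily small by the choice of $g$. For fixed $g$,
$$\Delta\mathcal R(g\mathbb A_\e)=\nabla^2g:\mathbb A_\e+2\nabla g\cdot\Div\mathbb A_\e$$
is bounded in $W^{-1,2}$. Hence $\mathcal R(g\mathbb A_\e)$ is bounded in $W^{1,2}_{\rm loc}$, and the lemma follows.
\end{proof}

From here on a bar denotes a weak limit in $L^1(\Om)$, along a further subsequence. As $\vr_\e$ is bounded in $L^\ell$ with $\ell>2$, Lemma \ref{LG} gives $\overline{\vr G}=\vr\,\overline G$. This means that
\begin{equation}\label{evf}
\frac{\big(\overline{\vr^{\gamma+1}}-\vr\,\overline{\vr^\gamma}\big)+\vt\big(\overline{\vr^2}-\vr^2\big)}{(\mu+\nu)(\vt)}=\overline{\vr\Div\vu}-\vr\Div\vu.
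\end{equation}
Both $(\vr_\e,\vu_\e)$ and $(\vr,\vu)$ solve the continuity equation in $\R^2$, with density in $L^\ell$ and velocity in $W^{1,2}_0(\Om)$. By the DiPerna--Lions theory (see \cite{DL} and \cite[Remark 2.1]{LP}) they are renormalized solutions. The function $\vr\log\vr$ then gives $\int\vr_\e\Div\vu_\e=\int\vr\Div\vu=0$.

So the right-hand side of \eqref{evf} has integral zero. Both brackets on the left are nonnegative by monotonicity, and $\vt>0$. Thus $\overline{\vr^2}=\vr^2$. It follows that $\vr_\e\to\vr$ in $L^2$, and hence in $L^k$ for all $k<2\gamma$.

\subsection{Limit passage in the momentum, energy and entropy relations}

We now finish the proof of Theorem \ref{T2}. By the strong convergence of $\vr_\e,\vu_\e,\vt_\e$, the tensors $\TT_\e$ converge weakly to the tensor $\TT$ of the limit triple. So $-\Div\TT=\vr\vf-\vg$ by \eqref{cpt}.

If $\sigma_*=\infty$, then $\vg=\mathbf 0$ by Proposition \ref{PB}. If $\sigma_*<\infty$, then $\hat\vu_\e\to\vu$ and $\hat h_\e\to h$ in $L^2$. Letting $\Gamma\to\infty$ in \eqref{unif}, we see that $\vg_\e\to\sigma_*^{-2}\B(\vt,|\vu|)\vu$ in measure. By equi-integrability this limit is $\vg$, which proves \eqref{brink}.

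Next let $\psi\in C^1(\overline\Om)$. All volume integrands in \eqref{ener} and on the right of \eqref{entr} converge weakly in $L^k(\Om)$, for some $k>1$, to the corresponding expressions for the limit. The holes have vanishing total area, so it does not matter whether we integrate over $\Om_\e$ or $\Om$. The traces of $\vt_\e$ converge in $L^1(\partial\Om)$. On the holes, \eqref{lp2} gives
$$\sum_n\int_{\partial T_n}(1+\vt_\e)\le C\,\frac a{\e^2}\,(1+\sigma)\to0.$$
This proves \eqref{ener} in $\Om$.

In \eqref{entr} we discard the nonnegative integrals of $\vt_0\psi/\vt_\e$ over $\partial T_n$, and we apply Fatou's lemma on $\partial\Om$. The production $\Xi$ is nonnegative, continuous in $h$ and convex in $(\nabla\vu,\nabla h)$. Since $h_\e\to h$ and $\mathbf 1_{\Om_\e}\to1$ in measure, weak lower semicontinuity gives
$$\int_\Om\Xi\psi\le\liminf_{\e\to0}\int_{\Om_\e}\Xi_\e\psi\qquad\text{for }\psi\ge0.$$
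Hence \eqref{entr} holds in $\Om$, and Theorem \ref{T2} is proved. \qed

\begin{thebibliography}{99}\small
\bibitem{Al} G. Allaire, Homogenization of the Navier--Stokes equations in open sets perforated with tiny holes I, II, Arch. Ration. Mech. Anal. 113 (1990), 209--259, 261--298.
\bibitem{BLMO} P. Bella, F. Lemming, R. Marziani, F. Oschmann, Brinkman's law as $\Gamma$-limit of compressible low Mach Navier--Stokes equations and application to randomly perforated domains, arXiv:2505.11213.
\bibitem{BO} P. Bella, F. Oschmann, Homogenization and low Mach number limit of compressible Navier--Stokes equations in critically perforated domains, J. Math. Fluid Mech. 24 (2022).
\bibitem{CC} J. Carrillo, M. Chipot, On some nonlinear elliptic equations involving derivatives of the nonlinearity, Proc. Roy. Soc. Edinburgh Sect. A 100 (1985), 281--294.
\bibitem{CO} N. Chaudhuri, F. Oschmann, Homogenization of compressible Navier--Stokes equations under a hard sphere pressure law, arXiv:2606.03716.
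\bibitem{CM} D. Cioranescu, F. Murat, Un terme \'etrange venu d'ailleurs, Coll\`ege de France Seminar II, III, Pitman, 1982.
\bibitem{CS} D. Cioranescu, J. Saint Jean Paulin, Homogenization in open sets with holes, J. Math. Anal. Appl. 71 (1979), 590--607.
\bibitem{DFL} L. Diening, E. Feireisl, Y. Lu, The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier--Stokes system, ESAIM Control Optim. Calc. Var. 23 (2017), 851--868.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{Fe} E. Feireisl, Dynamics of Viscous Compressible Fluids, Oxford University Press, 2004.
\bibitem{FL} E. Feireisl, Y. Lu, Homogenization of stationary Navier--Stokes equations in domains with tiny holes, J. Math. Fluid Mech. 17 (2015), 381--392.
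\bibitem{FLS} E. Feireisl, Y. Lu, Y. Sun, Homogenization of a non-homogeneous heat conducting fluid, arXiv:1804.08892.
\bibitem{FN} E. Feireisl, A. Novotn\'y, Weak--strong uniqueness property for the full Navier--Stokes--Fourier system, Arch. Ration. Mech. Anal. 204 (2012), 683--706.
\bibitem{FNT} E. Feireisl, A. Novotn\'y, T. Takahashi, Homogenization and singular limits for the complete Navier--Stokes--Fourier system, J. Math. Pures Appl. 94 (2010), 33--57.
\bibitem{GBNN} M. Gahn, K. Bhandari, \v S. Ne\v casov\'a, M. Neuss-Radu, Homogenization of the compressible Navier--Stokes equations via two-scale convergence in perforated domains, arXiv:2606.19872.
\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
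\bibitem{HKS} R. M. H\"ofer, K. Kowalczyk, S. Schwarzacher, Darcy's law as low Mach and homogenization limit of a compressible fluid in perforated domains, Math. Models Methods Appl. Sci. 31 (2021), 1787--1819.
\bibitem{HNO} R. M. H\"ofer, \v S. Ne\v casov\'a, F. Oschmann, Quantitative homogenization of the compressible Navier--Stokes equations towards Darcy's law, arXiv:2403.12616.
\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2, Oxford University Press, 1998.
\bibitem{LP} Y. Lu, M. Pokorn\'y, Homogenization of stationary Navier--Stokes--Fourier system in domains with tiny holes, J. Differential Equations 278 (2021), 463--492; arXiv:2001.06950.
\bibitem{LS} Y. Lu, S. Schwarzacher, Homogenization of the compressible Navier--Stokes equations in domains with very tiny holes, J. Differential Equations 265 (2018), 1371--1406.
\bibitem{Ma} N. Masmoudi, Homogenization of the compressible Navier--Stokes equations in a porous medium, ESAIM Control Optim. Calc. Var. 8 (2002), 885--906.
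\bibitem{NO} \v S. Ne\v casov\'a, F. Oschmann, Homogenization of the two-dimensional evolutionary compressible Navier--Stokes equations, Calc. Var. Partial Differential Equations 62 (2023), 184.
\bibitem{NPa} \v S. Ne\v casov\'a, J. Pan, Homogenization problems for the compressible Navier--Stokes system in 2D perforated domains, arXiv:2105.11242.
\bibitem{NP1} A. Novotn\'y, M. Pokorn\'y, Steady compressible Navier--Stokes--Fourier system for monoatomic gas and its generalizations, J. Differential Equations 251 (2011), 270--315.
\bibitem{NP2} A. Novotn\'y, M. Pokorn\'y, Weak solutions for steady compressible Navier--Stokes--Fourier system in two space dimensions, Appl. Math. 56 (2011), 137--160.
\bibitem{OP} F. Oschmann, M. Pokorn\'y, Homogenization of the unsteady compressible Navier--Stokes equations for adiabatic exponent $\gamma>3$, J. Differential Equations 377 (2023).
\bibitem{PW} J. Pan, L. Wang, Quantitative critical homogenization of a three-dimensional non-homogeneous thermoviscous fluid in perforated domains, arXiv:2609.30034.
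\bibitem{Ta} L. Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to E. S\'anchez-Palencia, Nonhomogeneous Media and Vibration Theory, Springer, 1980.
\end{thebibliography}

\end{document}
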